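\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\U}{{\rm U}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Oc}{{\mathcal O}}
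\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\ag}{{\mathfrak a}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\hg}{{\mathfrak h}}
\newcommand{\kg}{{\mathfrak k}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\qg}{{\mathfrak q}}
\newcommand{\tg}{{\mathfrak t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[The Wiener property of split solvable Lie groups]{Transference for Banach space representations of split solvable Lie groups.\\ The Wiener property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Wiener property; Banach space representation; coadjoint orbit; transference}
\subjclass[2020]{Primary 43A20; Secondary 22E25, 22E27, 43A45}

\begin{abstract}
We determine when Wiener's Tauberian theorem holds on a semidirect product of a nilpotent Lie group by a vector group of diagonalizable automorphisms, and in particular on a real split solvable algebraic group.
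Every proper closed two-sided ideal of $L^1(G)$ is annihilated by a unitary irreducible representation if and only if no closed coadjoint orbit satisfies Boidol's condition.
When such an orbit exists, the theorem already fails for the kernel of an isometric representation on a reflexive Banach space.
The proof transfers estimates from unitary representations of the nilradical to arbitrary Banach spaces, along degenerating families of polarizations.
\end{abstract}

\maketitle

\section{Introduction}

Wiener's Tauberian theorem may be read as a statement about representations. If $\pi$ is a uniformly bounded representation of $G=\RR^n$ on a nonzero Banach space, then there is a unitary irreducible representation $\rho$ for which
\begin{equation}\label{transf}
(\forall f\in L^1(G))\quad \pi(f)=0\implies\rho(f)=0.
\end{equation}
A locally compact group $G$ for which this is true is said to have the \emph{Wiener property}. Equivalently, every proper closed two-sided ideal of $L^1(G)$ is annihilated by a unitary irreducible representation.

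For nilpotent Lie groups, Banach space representations are tightly controlled by unitary ones. These groups have the Wiener property \cite{Le76}. Their uniformly bounded irreducible representations are almost equivalent to unitary ones \cite{Lu90}, and Belti\c t\u a, Belti\c t\u a and Gal\'e \cite{BBG18} used this fact to transfer the CCR property to reflexive Banach spaces. They also observed that, among exponential Lie groups, only the nilpotent ones are CCR, since the others have coadjoint orbits that are not closed. It is then natural to ask for which solvable groups at least the basic link \eqref{transf} survives.

This question goes back to Leptin \cite{Le76}. The Wiener property holds for compactly generated groups of polynomial growth \cite{Lu79,Lo01} and for certain contracting extensions \cite{MR76}. It fails for noncompact semisimple groups \cite{Le76} and for exactly one exponential group of dimension at most four \cite{LP79}. The related properties of $*$-regularity and symmetry of $L^1(G)$ were characterized for exponential groups by Boidol \cite{Bo80} and Poguntke \cite{Po83}: each holds if and only if there are no coadjoint orbits of a certain kind, which we call \emph{singular} (Definition~\ref{sing}). We know of no earlier criterion of this sort for the Wiener property. See \cite{CW26} for a recent account of the known examples.

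The main result of this paper (Theorems \ref{holds} and \ref{fails}) is such a criterion. Let $G=A\ltimes N$, where $N$ is a nilpotent Lie group and $A$ is a vector group whose action on $\n$ is diagonalizable over $\RR$. We call these groups \emph{split solvable}. They include the identity components of all real algebraic groups of triangular matrices, but not all completely solvable groups. \emph{For a split solvable group $G$ the following assertions are equivalent:}
\begin{enumerate}[(i)]
\item \emph{$G$ has the Wiener property;}
\item \emph{for every uniformly bounded representation $\pi$ on a nonzero reflexive Banach space, \eqref{transf} holds for some unitary irreducible representation $\rho$;}
\item \emph{no closed coadjoint orbit of $G$ is singular.}
\end{enumerate}
The closed orbits correspond to the unitary irreducible representations with the CCR property \cite{LL94}, so these representations alone decide the question. Closed singular orbits were singled out before by Ludwig and M\"uller \cite{LM00}, in a conjecture on spectral multipliers.

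The main difficulty in (iii)$\Rightarrow$(i) is that a quotient of $L^1(G)$ might be a radical algebra. The classification of irreducible representations \cite{Po83,LMB01,LMM03} therefore gives no starting point. We work instead with a representation whose annihilator in the enveloping algebra of $\n$ is as large as possible. Maximality forces its vectors to decay faster than any power near the boundary of its spectrum. On the other hand, Howe's theorem on smooth operators, which is also the tool of \cite{BBG18}, allows us to compare it with a unitary representation of $N$, at a polynomial cost. A polarization that degenerates into $\n$ then produces vectors that decay only polynomially, unless the representation is essentially induced from $N$.

\subsection*{Notation}
Nilpotent Lie groups are connected and simply connected, and representations are strongly continuous. One letter denotes a representation together with its integrated and derived forms. We write $\Sc(N)$ for the Schwartz space and $\U=\U(\n_\CC)$ for the enveloping algebra, viewed as an algebra of distributions at $\mathbf 1$. Characters of $A$ and of $\ag$ are extended trivially across $N$.

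The letters $C$ and $k$ denote constants that may change from line to line. We fix a Euclidean norm on $\gg$ and put $\langle na\rangle=\ee^{|\log a|}+|\log n|$, abbreviating $|\log a|$ to $|a|$. The group operations, $\Ad$, $\log$ and their derivatives grow at most like powers of $\langle\cdot\rangle$. A product of $t$ elements of a fixed compact set satisfies $\langle\cdot\rangle\le C^t$.

The word \emph{definable} refers to the real field with all real power functions, which is o-minimal and polynomially bounded \cite{Mi94}. After identifying $A$ with $(0,\infty)^r$, the actions of $G$ on $\gg^*$ and on Grassmannians are definable. We use the following standard facts \cite{DM96}. Definable choice holds. The frontier of a definable set has smaller dimension than the set. A definable function of $R\to\infty$ is $O(R^k)$ for some $k$, and if it tends to $0$ then it is $O(R^{-1/k})$ for some $k$.

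\section{Closed orbits and limits of polarizations}

From now on $G=A\ltimes N$ is split solvable.

\begin{definition}\label{sing}
For $S\in\ag$ let $\kg_S$ be the subalgebra generated by $[S,\gg]$. A coadjoint orbit is \emph{singular} if, for some point $\ell$ of the orbit and some $S\in\ag$,
$$\ell([S,\gg])=\{0\}\quad\text{and}\quad\ell(\kg_S)\ne\{0\}.$$
\end{definition}

The subalgebra $\kg_S$ is an ideal of $\gg$ contained in $\n$, and $S$ is central modulo $\kg_S$. Only finitely many ideals arise in this way.

Let $\Ec$ be the space of pairs $(\qg,\mu)$, where $\qg$ is a linear subspace of $\gg$ and $\mu\in\qg^*$. It is a finite union of vector bundles over Grassmannians, on which $G$ acts, and it contains $\gg^*$ and $\n^*$ as fibers.

\begin{lemma}\label{split}
The stabilizer $H\subseteq G$ of any point of $\Ec$ is connected. After moving the point by an element of $N$, one has $H=(H\cap A)(H\cap N)$.
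\end{lemma}

\begin{proof}
Consider the condition on $T\in{\rm End}(\gg)$ that $T\qg\subseteq\qg$ and $\mu\circ T|_\qg=0$. It passes from $T$ to polynomials in $T$ without constant term. It defines $H$ for $T=\Ad\,g-{\rm id}$, and $\hg$ for $T=\ad X$. As all eigenvalues are real, $\ad X$ is such a polynomial in $\Ad(\exp X)-{\rm id}$. Hence $H=\exp\hg$.

Every $X\in\gg$ is $N$-conjugate to a sum $S+Y$ with $S\in\ag$, $Y\in\n$ and $[S,Y]=0$. By the Jordan decomposition, if such a sum is in $\hg$ then so is $S$. Let $\tg$ be the projection of $\hg$ to $\ag$, and take $S\in\tg$ such that every root vanishing at $S$ vanishes on $\tg$. After a conjugation, $S\in\hg$. The centralizer of $S$ in $\hg$ projects onto $\tg$, and its elements are commuting sums $S'+Y'$. Thus $\tg\subseteq\hg$.
\end{proof}

\begin{remark}\label{boidol}
Let $\gg(\ell)$ be the stabilizer of $\ell\in\gg^*$. By Lemma~\ref{split}, the stable term of the descending central series of $\gg(\ell)+[\gg,\gg]$ is the sum of the ideals $\kg_S$, with $S$ in the projection of $\gg(\ell)$ to $\ag$. So the orbit of $\ell$ is singular exactly when $\ell$ is nonzero on that term. This is Boidol's condition as stated in \cite{HLM05}.
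\end{remark}

\begin{setting}\label{pol}
Let $\ell\in\gg^*$ be fixed by a connected subgroup $A_0\subseteq A$. Choose a complete flag $(\n_j)$ in $\n$ consisting of ideals of $\gg$, and let $\pg_0\subseteq\n$ be the associated Vergne polarization at $\ell|_\n$. It is $A_0$-invariant. Put
$$\pg=\ag_0+\pg_0,\qquad \chi_\ell(\exp Y)=\ee^{\ie\ell(Y)}\quad(Y\in\pg),\qquad(\pg_g,\lambda_g)=g\cdot(\pg,\ell|_\pg)\in\Ec.$$
If $\nu$ is a positive character of $A_0$, passing to exponential coordinates gives
\begin{equation}\label{expco}
\int_{A_0}\int_{P_0}f(gpag^{-1})\chi_\ell(pa)\nu(a)\,\de p\,\de a
=J(g)\int_{\pg_g}f(\exp Y)\ee^{\ie\lambda_g(Y)}j(Y)\,\de Y.
\end{equation}
Here $\de Y$ is Euclidean measure and $J(g)^{\pm1}\le C\langle g\rangle^k$. The function $j>0$ is smooth, depends only on the $\ag$-component of $Y$, and satisfies $j(0)=1$. We also note that, for $S\in\ag_0$,
\begin{equation}\label{alive}
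\ell(\kg_S)\ne\{0\}\implies\ad S\text{ has a nonzero eigenvalue on }\n/\pg_0.
\end{equation}
Indeed, otherwise $[S,\gg]\subseteq\pg_0\cap\Ker\ell$, and this intersection is a subalgebra.
\end{setting}

Limits of polarizations are familiar from the proof of continuity of the Kirillov map \cite{Pu68}. The next result says that, under our hypothesis, some limit lies in $\n$.

\begin{proposition}\label{degen}
Suppose that no closed coadjoint orbit is singular. In Setting~\ref{pol}, assume $\ell(\kg_S)\ne\{0\}$ for every $S\in\ag_0\setminus\{0\}$. Then there are a subalgebra $\qg\subseteq\n$, a functional $\mu\in\qg^*$ vanishing on $[\qg,\qg]$, and a definable curve $(g_R)_{R\ge1}$ in $G$, such that $\langle g_R\rangle=O(R^k)$ and $(\pg_{g_R},\lambda_{g_R})$ is at distance $O(1/R)$ from $(\qg,\mu)$.
\end{proposition}

\begin{proof}
In the closure of the orbit of $(\pg,\ell|_\pg)$, choose a point $(\qg,\mu)$ whose orbit has minimal dimension. That orbit is closed, $\qg$ is a subalgebra, and $\mu([\qg,\qg])=\{0\}$. Definable choice provides the curve, so it remains to prove $\qg\subseteq\n$.

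Let $H$ be the stabilizer of $(\qg,\mu)$, so that $\qg\subseteq\hg$. By Lemma~\ref{split} we may assume $H=T(H\cap N)$ with $T\subseteq A$. The weight-zero component, for $T$, of an extension of $\mu$ to $\gg$ is a $T$-fixed extension $\xi\in\gg^*$. The set $H\xi=(H\cap N)\xi$ is closed, being an orbit of a connected unipotent group.

The orbit $G\xi$ is closed as well. Indeed, suppose $g_n\xi\to\xi'$. Since the Grassmannian is compact, a subsequence of $g_n(\qg,\mu)$ converges in $\Ec$. The orbit of $(\qg,\mu)$ is closed, so along this subsequence $g_n=b_nh_n$ with $b_n\to b$ and $h_n\in H$. Then $h_n\xi\to b^{-1}\xi'$, whence $\xi'\in bH\xi$.

Suppose now that some $X\in\qg$ has $\ag$-component $S\ne0$. Then $S\in\tg$. As $G\xi$ is not singular, $\xi(\kg_S)=\{0\}$, and so $K=\exp\kg_S$ fixes $\xi$. Therefore $K(\qg,\mu)$ is relatively compact in $\Ec$, and $KH/H$ is relatively compact in $G/H$. But $KH$ is a connected subgroup of the simply connected solvable group $G$. So $KH/H$ is closed and diffeomorphic to a vector space. Hence $K\subseteq H$, and in particular $[\kg_S,X]\subseteq\qg$. Since $\ad X$ is nilpotent on $\gg/\kg_S$, it follows that it is nilpotent on $\gg/\qg$.

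On the other hand, $X$ is a limit of elements of conjugates of $\pg$. Their $\ag$-components lie in $\ag_0$ and tend to $S$. Thus $S\in\ag_0$, and the characteristic polynomial of $\ad X$ on $\gg/\qg$ equals that of $\ad S$ on $\gg/\pg$. This contradicts \eqref{alive}.
\end{proof}

\section{The Wiener property in the absence of closed singular orbits}

We use the following results on a nilpotent Lie group $N$.
\begin{enumerate}[(a)]
\item $N$ has the Wiener property \cite{Le76}. Moreover $L^1(N)$ is symmetric \cite{Po77}, so its primitive ideals are kernels of unitary irreducible representations.
\item Let $L_N$ be minus the sum of squares of a basis of $\n$. The map taking $m\in\Sc(\RR)$ to the kernel of $m(L_N)$ is continuous into $\Sc(N)$. If $m(0)=1$, the kernels of $m(\ep L_N)$ form a bounded approximate identity. (Apply \cite{Hu84} to a free nilpotent group that maps onto $N$.)
\item A unitary irreducible representation $\sigma$ on $\Hc$ maps $\Sc(N)$ continuously \emph{onto} the Fr\'echet space $\Bc(\Hc)_\infty$ of smooth operators \cite[Th.~3.4]{Ho77}. In the usual realization on $L^2(\RR^m)$ \cite[Ch.~4]{CG90}, these are the operators with Schwartz kernels.
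\item Prime ideals $\Pc$ of $\U$ are completely prime. Every nonzero ideal of $\U/\Pc$ meets the center. Inverting the nonzero central elements of $\U/\Pc$ yields a Weyl algebra over a field \cite[3.7 and 4.7]{Di96}.
\end{enumerate}

The first lemma is a uniform version of Dixmier's estimate \cite{Di60}.

\begin{lemma}\label{growth}
There are a continuous seminorm $\mathsf s$ on $\Sc(N)$ and $k\ge0$ such that $\norm{\ee^{\ie F}-\delta_{\mathbf 1}}_1\le C(1+\mathsf s(F))^k$ whenever $F=F^*\in\Sc(N)$, the exponential being taken for convolution.
\end{lemma}

\begin{proof}
Take a unipotent representation $\varpi$ of $N$ on a finite-dimensional space $V$ with $\norm{\varpi(\cdot)}^{-1}\in L^2(N)$. Multiplication by $\varpi$ respects convolution. Convolution by $F\varpi$ on $L^2(N,V)$ is a triangular matrix of operators with self-adjoint diagonal entries. Hence the group it generates is bounded, up to time $1$, by $C(1+\norm{F\varpi}_1)^{\dim V}$. The identity $\ee^{\ie F}-\delta_{\mathbf 1}=\ie\int_0^1\ee^{\ie sF}*F\,\de s$ now bounds $\norm{(\ee^{\ie F}-\delta_{\mathbf 1})\varpi}_2$, and the Schwarz inequality concludes the proof.
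\end{proof}

The second lemma belongs to the circle of ideas in \cite{dC87}. We include a proof.

\begin{lemma}\label{kernel}
Let $\sigma$ be a unitary irreducible representation of $N$, and let $D_1,\dots,D_n$ generate its kernel in $\U$ as a left ideal. Then every $F\in\Sc(N)$ with $\sigma(F)=0$ is of the form $\sum F_i*D_i$ with $F_i\in\Sc(N)$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim N$. For a central element $Z\ne0$, the functions whose partial Fourier transform along $Z$ vanishes at the frequency $\lambda$ form the space $\Sc(N)*(Z-\ie\lambda)$. This settles the case $\dim N=1$. It also allows us to pass to a quotient if $\sigma(Z)=0$.

In the remaining case, Kirillov's lemma gives $\n=\RR X\oplus\n'$, where $\n'$ is the centralizer of an element $Y$ with $[X,Y]=Z$ central. Moreover $\sigma=\Ind_{N'}^N\sigma_0$, with $\sigma_0(Y)=0$ and $\sigma_0(Z)=\ie$. Let $\alpha_t$ be conjugation by $\exp tX$, and put $\sigma_t=\sigma_0\circ\alpha_t$. Write $F=\int\delta_{\exp xX}*F_x\,\de x$. Then $\sigma(F)=0$ means that $\sigma_t(F_x)=0$ for all $x$ and $t$.

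Let $\Sc_t$ be the quotient of $\Sc(N')$ by the ideal generated by $Y-\ie t$ and $Z-\ie$, and let $F_x^t\in\Sc_t$ be the image of $F_x$. By a partial Fourier transform and a polynomial change of variables, the map $F\mapsto\bigl((x,t)\mapsto\alpha_tF_x^t\bigr)$ sends $\Sc(N)$ onto $\Sc(\RR^2,\Sc_0)$, with kernel $\Sc(N)*(Z-\ie)$. By induction, the kernel of $\sigma_0$ in $\Sc_0$ is the image of a map $(H_i)\mapsto\sum H_i*D_i'$, with $\sigma_0(D_i')=0$. A surjection of Fr\'echet spaces remains surjective on Schwartz families, since $\Sc(\RR^2)$ is nuclear. So there are $F_i\in\Sc(N)$ with
$$F_x^t=\sum(F_i)_x^t*\alpha_{-t}(D_i').$$
Substituting $-\ie Y$ for $t$ in the polynomial $\alpha_{-t}(D_i')$ gives an element $D_i''$ that is annihilated by every $\sigma_t$, hence by $\sigma$. Finally $F-\sum F_i*D_i''\in\Sc(N)*(Z-\ie)$.
\end{proof}

\begin{setting}\label{max}
Let $I$ be a proper closed two-sided ideal of $L^1(G)$. For a $G$-invariant ideal $\Qc$ of $\U$, the closed linear span $I_\Qc$ of $I$ and $\Cc_0^\infty(G)*\Qc$ is a two-sided ideal of $L^1(G)$. Since $\U$ is Noetherian, we may choose $\Pc$ maximal among those $\Qc$ for which $I_\Qc\ne L^1(G)$. Let $\pi$ be the isometric representation of $G$ on $\Xc=L^1(G)/I_\Pc$ by left translations. Let $\Vc$ be the Fr\'echet space of smooth vectors for $\pi|_N$. Then $\pi(I_\Pc)=\{0\}$ and $\Pc\Vc=\{0\}$. We often write $Dv$ for $\pi(D)v$.
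\end{setting}

\begin{lemma}\label{ehrling}
In Setting~\ref{max} the following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item Let $\Qc=\Pc+\sum_{i=1}^n\U D_i$ be a $G$-invariant ideal different from $\Pc$. For all $h\in L^1(G)$ and $\ep>0$ there is $C$ such that
$$(\forall v\in\Vc)\quad\norm{\pi(h)v}\le\ep\norm v+C\textstyle\sum_i\norm{D_iv}.$$
\item The ideal $\Pc$ is the annihilator of $\Vc$. It is prime, and $\Pc^*=\Pc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise there are unit vectors $v_j\in\Vc$ and $\xi_j\in\Xc^*$ such that $D_iv_j\to0$ and $|\langle\pi(h)v_j,\xi_j\rangle|\ge\ep$. A weak$^*$ cluster point in $L^\infty(G)$ of the functions $\langle\pi(\cdot)v_j,\xi_j\rangle$ is nonzero and annihilates $I_\Qc$. This contradicts the choice of $\Pc$.

(ii) By (i), a $G$-invariant ideal strictly containing $\Pc$ annihilates no nonzero vector of $\Vc$. Hence $\Pc$ is the annihilator of $\Vc$, and it contains no product of such ideals. The minimal primes over $\Pc$ are finite in number, hence invariant under the connected group $G$, and $\Pc$ contains a product of them. So $\Pc$ is one of them.

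Let $\Sigma$ be the set of unitary irreducible representations of $N$ that annihilate the kernel of $\pi|_N$ in $L^1(N)$. Let $\Pc'\supseteq\Pc$ be the intersection of their kernels in $\U$, which is a $*$-ideal. Take $D=D^*\in\Pc'$ and $F=F^*\in\Cc_0^\infty(N)$. By (a), the operator $\pi(F*D*F)$ is quasinilpotent. By Lemma~\ref{growth} and the Gelfand--Hille theorem, its $(k+1)$-th power vanishes, where $k$ does not depend on $F$. Letting $F$ run through an approximate identity, we get $D^{k+1}\in\Pc$. Hence $D\in\Pc$ by (d), and so $\Pc=\Pc'$.
\end{proof}

\begin{setting}\label{center}
In Setting~\ref{max}, assume that $A\ne\{\mathbf 1\}$ acts faithfully on $\n$ and that $\Pc\cap\n=\{0\}$. The center of $\U/\Pc$ is spanned by self-adjoint weight vectors for $A$. By (d), we can choose finitely many nonzero such vectors $z_1,\dots,z_d$, of weights $\gamma_1,\dots,\gamma_d\in\ag^*$, and a polynomial $\Theta$ with $\Theta(z)\ne0$, so that the following conditions hold.
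\begin{itemize}
\item For each $S\in\ag\setminus\{0\}$, some $z_i$ lies in the ideal generated by $\kg_S$.
\item If $\zeta\in\RR^d$ and $\Theta(\zeta)\ne0$, then $\Pc_\zeta:=\Pc+\sum\U(z_i-\zeta_i)$ is either $\U$ or a maximal ideal.
\end{itemize}
For the second condition, express the generators of $\U/\Pc$ as polynomials in the Weyl generators, and let $\Theta(z)$ be a common denominator. If the $z_i$ generate all the central coefficients involved, then $\U/\Pc_\zeta$ is a quotient of a Weyl algebra over $\CC$, which is simple. We put
$$z_0=z_1\cdots z_d,\quad\gamma=\sum\gamma_i,\quad\ag_0=\bigcap\Ker\gamma_i,\quad\Oc=\{x\in\RR^d\mid x_1\cdots x_d\ne0\},$$
and we let $A$ act on $\RR^d$ by $(ax)_i=\ee^{-\gamma_i(a)}x_i$. For a unitary character $\chi$ of $A/A_0$ there is a function $\varphi_\chi(x)=\prod|x_i|^{\ie\xi_i}$ on $\Oc$, with $\xi\in\RR^d$ depending linearly on $\chi$, such that
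\begin{equation}\label{modul}
\varphi_\chi(ax)=\chi(a)\varphi_\chi(x).
\end{equation}
\end{setting}

\begin{lemma}\label{calculus}
There is an algebra homomorphism $\tau\mapsto\tau(z)$ from $\Sc(\RR^d)$ to the continuous operators on $\Vc$ that commute with $\pi(N)$, such that
$$(x_i\tau)(z)=z_i\tau(z),\qquad\tau(z)\pi(a)=\pi(a)(\tau\circ a)(z),\qquad\lim_{\ep\to0}\tau(\ep z)v=\tau(0)v.$$
Moreover, for some $k$, every continuous seminorm of $\tau(z)v$ is bounded by $\norm\tau_{W^{k,1}}$ times a continuous seminorm of $v$.
\end{lemma}

\begin{proof}
Take a dyadic partition of unity $(m_j)_{j\ge0}$ on $[0,\infty)$, and real dyadic cutoffs $\tilde m_j$ equal to $1$ on $\supp m_j$. By (b), the kernels $F_j$ of $m_j(L_N)$ and $\tilde F_j$ of $\tilde m_j(L_N)$ have Schwartz seminorms that are polynomially bounded in $2^j$. Also $v=\sum\pi(F_j)v$ for $v\in\Vc$, with $\norm{\pi(F_j)v}\le C_n2^{-jn}\norm{(1+L_N)^nv}$ for every $n$.

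For $y\in\RR^d$, the operator $y\cdot z$ commutes with $\pi(N)$. On the range of $\pi(F_j)$ it agrees with $\pi(\tilde F_j*(y\cdot z)*\tilde F_j)$. By Lemma~\ref{growth}, the series
$$\ee^{\ie y\cdot z}v=\sum_j\exp\bigl(\ie\pi(\tilde F_j*(y\cdot z)*\tilde F_j)\bigr)\pi(F_j)v$$
converges in $\Vc$. Each seminorm of its sum is at most $(1+|y|)^k$ times a seminorm of $v$. The function $t\mapsto\ee^{\ie ty\cdot z}v$ solves $v'=\ie(y\cdot z)v$ in $\Vc$, and it is the only solution with initial value $v$, as one sees by applying $\pi(F_j)$. Uniqueness gives the group law, the commutation with $\pi(N)$ and the covariance under $A$. Now set $\tau(z)=\int\hat\tau(y)\ee^{\ie y\cdot z}\de y$, where $\tau(x)=\int\hat\tau(y)\ee^{\ie y\cdot x}\de y$.
\end{proof}

The next lemma is the transference step. Its vectors $w_\eta$ are almost annihilated by a primitive ideal of $\U$, while they oscillate only very slowly along $A_0$.

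\begin{lemma}\label{approx}
There are a point $\zeta\in\Oc$, a function $\tau_0\in\Cc_0^\infty(\Oc)$, the kernel $F_0$ of $m(L_N)$ for some real $m\in\Cc_0^\infty(\RR)$, and unit vectors $w_\eta\in\Vc$, defined for small $\eta>0$, with the following properties.
\begin{enumerate}[{\rm(i)}]
\item One has $\pi(F_0)w_\eta=\tau_0(z)w_\eta=w_\eta$ and $\norm{(z_i-\zeta_i)w_\eta}\le\eta$.
\item One has $\norm{\pi(S)w_\eta}=O(\eta^{-k})$ for $S\in\ag$. If $S\in\ag_0$, then $\norm{\pi(S)w_\eta}=O(\eta^{-\ep})$ for every $\ep>0$.
\item The ideal $\Pc_\zeta$ is the kernel in $\U$ of a unitary irreducible representation $\sigma$ of $N$. There are continuous seminorms $\mathsf s_1$ on $\Bc(\Hc)_\infty$ and $\mathsf s_2$ on $\Sc(N)$ such that, for $F\in\Sc(N)$ and $v\in\Vc$,
\begin{equation}\label{transfer}
\norm{\pi(F)v}\le\mathsf s_1(\sigma(F))\norm v+\mathsf s_2(F)\sum_i\norm{(z_i-\zeta_i)v}.
\end{equation}
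\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\tau(z)=0$ for all $\tau\in\Cc_0^\infty(\Oc\cap\{\Theta\ne0\})$. Since the calculus has finite order, a power of $z_0\Theta(z)$ then annihilates $\Vc$, which is impossible in the domain $\U/\Pc$. So $\tau(z)v\ne0$ for some such $\tau$ and some $v\in\Vc$. By density we may assume that $v$ is smooth for $G$ and that $\pi(F_0)v=v$, with $F_0$ as in the statement. Choose $\tau_0$ equal to $1$ on $\supp\tau$.

Multiply $\tau$ successively by members of partitions of unity of mesh $2^{-j}$, for $j=1,2,\dots$. At each stage only boundedly many members meet the current support, so we can keep one that preserves a fixed fraction of the norm. This gives a point $\zeta\in\supp\tau$ and, for $r=2^{-j}$, functions $\tau_r$ supported within distance $Cr$ of $\zeta$, such that
$$\norm{\tau_r(z)v}\ge r^{k_0}/C,\qquad\norm{(x-\zeta)^\alpha\tau_r}_{W^{k,1}}\le C_\alpha r^{|\alpha|-k}.$$
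Fix $n>2(k+k_0)$. Among the multi-indices with $|\alpha|\le n$, choose one that maximizes $r^{-|\alpha|/2}\norm{(z-\zeta)^\alpha\tau_r(z)v}$. For small $r$ the maximum is not attained at $|\alpha|=n$. Therefore $w=(z-\zeta)^\alpha\tau_r(z)v$ satisfies
$$\norm{(z_i-\zeta_i)w}\le r^{1/2}\norm w,\qquad\norm w\ge r^{k_0+n/2}/C.$$
Let $w_\eta=w/\norm w$, with $\eta/2<r^{1/2}\le\eta$. Then (i) holds, and covariance gives the first part of (ii). If $S\in\ag_0$, then $\pi(S)$ commutes with the calculus. So $\norm{\pi(S)^Mw_\eta}\le C_M\eta^{-k'}$, with $k'$ independent of $M$. The Landau--Kolmogorov inequality for isometric one-parameter groups yields $\norm{\pi(S)w_\eta}\le C_M'\eta^{-k'/M}$, which proves (ii).

Take unit functionals $\xi_\eta$ with $\langle w_\eta,\xi_\eta\rangle=1$. A weak$^*$ cluster point in $L^\infty(N)$ of $\langle\pi(\cdot)w_\eta,\xi_\eta\rangle$, as $\eta\to0$, takes the value $1$ on $F_0$ and annihilates $\Cc_0^\infty(N)*\Pc_\zeta$. By (a), some $\sigma$ annihilates $\Pc_\zeta$. Since $\Theta(\zeta)\ne0$, the ideal $\Pc_\zeta$ is maximal, and so it is the kernel of $\sigma$.

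By (c) and the open mapping theorem, $\sigma(F)=\sigma(F')$ for some $F'$ whose size, in any prescribed seminorm, is bounded by a seminorm of $\sigma(F)$. By Lemma~\ref{kernel} and the open mapping theorem,
$$F-F'\in\sum F_i*(z_i-\zeta_i)+\Sc(N)*\Pc,$$
with $\norm{F_i}_1$ bounded by a seminorm of $F-F'$. This gives \eqref{transfer}.
\end{proof}

\begin{proposition}\label{key}
In Setting~\ref{center}, if no closed coadjoint orbit of $G$ is singular, then $\ag_0=\{0\}$.
\end{proposition}

\begin{proof}
Assume $\ag_0\ne\{0\}$. We call a function of $R\to\infty$ \emph{moderate} if it is $O(R^k)$ for some $k$, and \emph{negligible} if it is $O(R^{-k})$ for every $k$. We will construct vectors whose norms are negligible and yet have moderate inverses.

\emph{Step 1. The degeneration.}
The group $A_0$ preserves $\Pc_\zeta$. By Lemma~\ref{kernel} and (c), it preserves the equivalence class of $\sigma$. By Lemma~\ref{split}, it then fixes a point $\ell$ of the Kirillov orbit of $\sigma$. We extend $\ell$ by $0$ on $\ag$ and place ourselves in Setting~\ref{pol}. For $S\in\ag_0\setminus\{0\}$, some $z_i$ lies in the ideal generated by $\kg_S$, and $\sigma(z_i)=\zeta_i\ne0$. Hence $\ell(\kg_S)\ne\{0\}$, and Proposition~\ref{degen} provides $(\qg,\mu)$ and $g_R=a_Rn_R$.

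We claim that $\ee^{-\gamma(g_R)}\to0$. The Kirillov orbit of $g_R\sigma$ contains $g_R(\ell|_\n+\pg_0^\perp)$, and this set meets a fixed bounded set because $\norm{\lambda_{g_R}}$ is bounded. By continuity of the Kirillov map, any sequence of these representations has a subsequence converging to some $\sigma'$. Take $F\in\Sc(N)$ with $\sigma'(F)\ne0$. Along the subsequence, $\norm{(g_R\sigma)(F)}$ is bounded below, while
$$\ee^{-\gamma_i(g_R)}|\zeta_i|\,\norm{(g_R\sigma)(F)}\le\norm{z_i*F}_1.$$
Thus each $\ee^{-\gamma_i(g_R)}$ is bounded. If their product did not tend to $0$, then $a_R$ would be bounded modulo $A_0$ along a sequence. Multiplying $g_R$ on the right by elements of $A_0$, we could assume $a_R$ bounded. Now $\ell|_\n+\pg_0^\perp$ is a $P_0$-orbit, and the $N$-orbit of $\ell|_\n$ is closed. So $n_R$ would be bounded modulo $P_0$. Then $\qg$ would be conjugate to $\pg$, contrary to $\qg\subseteq\n$. This proves the claim. After replacing $R$ by a power of $R$, we may assume
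\begin{equation}\label{far}
\ee^{-\gamma(g_R)}\le1/R.
\end{equation}

\emph{Step 2. The test operator.}
Put $\Phi(f)=\int_\qg f(\exp Y)\ee^{\ie\mu(Y)}\de Y$. Since $\qg\subseteq\n$, the space $G/\exp\qg$ has an invariant measure, and $\Phi(f^**f)$ is the integral over this space of $|\int_\qg f(x\exp Y)\ee^{\ie\mu(Y)}\de Y|^2$. In particular $\Phi(f^**f)\ge0$.

Fix a probability density $h=h^*\in\Cc_0^\infty(G)$ with small support around $\mathbf 1$, and write $h^t$ for its convolution powers. Then $\Phi(h^2)>0$ and $\Phi(h^4)>0$. By the Schwarz inequality the sequence $\Phi(h^{2n})$ is logarithmically convex. So there is $c\in(0,1)$ with
\begin{equation}\label{moment}
\Phi(h^t)\ge c^t\quad\text{for all even }t\ge2.
\end{equation}
Let $t$ be an even integer within distance $1$ of $\kappa\log R$, where $\kappa>0$ is a small constant. Put $f(x)=h^t(g_Rxg_R^{-1})$, and write
$$f(x)\,\de x=\int_AF_a*\delta_a\,\de a,\qquad T=\int_{A_0}\pi(F_a)\pi(a)\,\de a.$$
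Up to a positive character of $a$, one has $F_a(n)=f(na)$. It vanishes unless $|a|\le Ct$. All Schwartz seminorms of $F_a$ and of its derivatives in $a$ are moderate.

\emph{Step 3. The upper bound.}
Let $w=w_\eta$, where $\eta=R^{-n}$ for some fixed $n$. Let $u\in\Sc(N)$ depend on $R$ and be moderate in a fixed, sufficiently strong seminorm. We prove that $T\pi(u)w$ is negligible.

Let $C_1\ge1$ bound $\ee^{-\gamma}$ on $\supp h$, and take $\kappa$ so small that $C_1^t=O(R^{1/2})$. Apply Lemma~\ref{ehrling}(i) repeatedly with $\Qc=\Pc+\U z_0^M$. Using \eqref{far} and the relation $z_0\pi(g)=\ee^{-\gamma(g)}\pi(g)z_0$, we obtain, for $y\in\Vc$, $0<\ep<1$ and $M\ge1$,
\begin{equation}\label{agmon}
\norm{\pi(h)^{t-1}\pi(g_R)y}\le\ep^{t-1}\norm y+C_{\ep,M}\,t\,C_1^{Mt}R^{-M}\norm{z_0^My}.
\end{equation}
For a unitary character $\chi$ of $A/A_0$, let $y_\chi=(\bar\varphi_\chi\tau_0)(z)\pi(u)w$. Since $w=\pi(F_0)w$, Lemma~\ref{calculus} gives $\norm{z_0^My_\chi}\le C_MR^k(1+|\chi|)^k$ for all $M\ge0$, with $k$ independent of $M$. As $\ep$ and $M$ are arbitrary, the left side of \eqref{agmon} for $y=y_\chi$ is at most $(1+|\chi|)^k$ times a negligible function.

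The operator $\pi(f)$ is a moderate multiple of $\pi(g_R)^{-1}\pi(h)^t\pi(g_R)$. Also, $\pi(g_R)^{-1}\pi(h)$ maps $\Xc$ into $\Vc$ with moderate bounds. So the same estimate holds for every seminorm of $\pi(f)y_\chi$. Choose $\tau_1\in\Cc_0^\infty(\Oc)$, with moderate support and derivatives, that equals $1$ on $a\cdot\supp\tau_0$ for $|a|\le Ct$. By \eqref{modul},
$$\pi(\chi f)\pi(u)w=(\varphi_\chi\tau_1)(z)\,\pi(f)y_\chi.$$
Hence $\norm{\pi(\chi f)\pi(u)w}$ is at most $(1+|\chi|)^k$ times a negligible function, with a larger $k$.

Let $\beta$ be a smooth bump of integral $1$ and width $R^{-n'}$ on $A/A_0$. Expanding $\beta$ in characters, we see that $\pi(\beta f)\pi(u)w$ is negligible for each fixed $n'$. By Lemma~\ref{approx}(ii), the map $a\mapsto\pi(F_a)\pi(a)\pi(u)w$ has a moderate Lipschitz constant. So $\pi(\beta f)\pi(u)w$ differs from $T\pi(u)w$ by $O(R^{k-n'})$, with $k$ independent of $n'$. Thus $T\pi(u)w$ is negligible.

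\emph{Step 4. The lower bound.}
Realize $\sigma=\Ind_{P_0}^N\chi_\ell$ on $L^2(\RR^m)$, using weight vectors that complete $\pg_0$ along the flag $(\n_j)$. The integral kernel of $\sigma(F)$ takes the value $\int_{P_0}F\chi_\ell$ at $(0,0)$. For $a\in A_0$, the operator $(M(a)\psi)(x)=\psi(a^{-1}xa)$ is a diagonal linear change of variables. It satisfies $\sigma(F^a)=M(a)\sigma(F)M(a)^{-1}$, where $F^a=\delta_a*F*\delta_{a^{-1}}$.

The operator $\sigma(F_0)$ is a finite linear combination of projections $(\cdot\mid\omega)\omega$ with $\omega\in\Sc(\RR^m)$. Lift each of them to an element $E\in\Sc(N)$. Since $\pi(F_0)w=w$, inequality \eqref{transfer} shows that, for small $\eta$, one of these finitely many pairs $(\omega,E)$ satisfies
\begin{equation}\label{lowE}
\norm{\pi(E)w}\ge1/C.
\end{equation}

Let $b$ be a bump of integral $1$ and width $s$ at $0\in\RR^m$, where $s$ is a negative power of $R$. By (c), there are $u,u'\in\Sc(N)$, moderate in any prescribed seminorm, with
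$$\sigma(u)=(\cdot\mid\omega)b,\qquad\sigma(u')=(\cdot\mid b)\omega.$$
For $a\in A_0$ put $\psi(a)=(\sigma(F_a)M(a)b\mid b)$. Then
$$\pi(u')\pi(F_a)\pi(a)\pi(u)=\pi(u'*F_a*u^a)\pi(a),\qquad\sigma(u'*F_a*u^a)=\psi(a)\sigma(E)M(a)^{-1}.$$
Apply \eqref{transfer} to the function $u'*F_a*u^a-\psi(a)E$ and the vector $\pi(a)w$, which also satisfies $\norm{(z_i-\zeta_i)\pi(a)w}\le\eta$. We have $\mathsf s_1(\sigma(E)M(a)^{-1}-\sigma(E))\le C|a|\ee^{C|a|}$, and $\norm{\pi(a)w-w}\le C_\ep|a|\eta^{-\ep}$ by Lemma~\ref{approx}(ii). Integration over $A_0$ gives
\begin{equation}\label{main}
\Bigl\Vert\pi(u')T\pi(u)w-\Bigl(\int\psi\Bigr)\pi(E)w\Bigr\Vert\le C_\ep\eta^{-\ep}\int|\psi(a)|\,|a|\,\ee^{C|a|}\de a+O(\eta R^{k_2}),
\end{equation}
where $k_2$ depends on the choice of $s$ but not on that of $\eta$.

The function $\psi$ vanishes for $|a|>Ct$. For some positive character $\nu$,
$$\psi(a)=\nu(a)\int_{P_0}f(pa)\chi_\ell(p)\,\de p+O(sR^k).$$
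We now use \eqref{expco} with $g=g_R$, and write $J=J(g_R)$. On the support of $h^t\circ\exp$ one has $|Y|\le C^t$. The values and first derivatives of this function are bounded by $C^t$. Moreover $(\pg_{g_R},\lambda_{g_R})$ is within $O(1/R)$ of $(\qg,\mu)$, and $\qg\subseteq\n$. In particular, the $\ag$-component of $Y$ is $O(C^t/R)$ throughout the integral. For small $\kappa$ it follows that
\begin{align*}
\int\psi&=J\bigl(\Phi(h^t)+O(C_2^t/R)\bigr)+O(sR^{k_1}),\\
\int|\psi(a)|\,|a|\,\ee^{C|a|}\de a&=O(JC_2^t/R)+O(sR^{k_1}).
\end{align*}
Here $C_2$ does not depend on $\kappa$, $s$ or $\eta$, and $k_1$ does not depend on $s$ or $\eta$.

We choose the parameters in the following order. First take $\kappa$ so small that also $(C_2/c)^t=O(R^{1/2})$. Since $1/(Jc^t)$ is moderate, we can next take $s$ so that $sR^{k_1}=O(Jc^t/R)$. Then take $\eta=R^{-n}$ so that $\eta R^{k_2}=O(Jc^t/R)$. Finally take $\ep=1/(4n)$. The right side of \eqref{main} is now $O(Jc^tR^{-1/4})$, whereas $|\int\psi|\ge Jc^t/2$ for large $R$, by \eqref{moment}. With \eqref{lowE} we obtain
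$$\norm{\pi(u')T\pi(u)w}\ge Jc^t/C.$$
As $\norm{u'}_1$ is moderate, this contradicts Step~3.
\end{proof}

\begin{theorem}\label{holds}
Let $G$ be a split solvable Lie group that has no closed singular coadjoint orbit. Then $G$ has the Wiener property.
\end{theorem}

\begin{proof}
We use induction on $\dim G$. By moving the kernel of the action of $A$ into $N$, we may assume that this action is faithful. By (a), we may assume $A\ne\{\mathbf 1\}$. Let $I$ be a proper closed two-sided ideal of $L^1(G)$, and consider Setting~\ref{max}.

If $\Pc\cap\n\ne\{0\}$, then $\pi$ factors through $G/\exp(\Pc\cap\n)$. This group again satisfies the hypothesis, and the induction hypothesis applies to the kernel of $\pi$ in its group algebra. Otherwise we are in Setting~\ref{center}, and $\ag_0=\{0\}$ by Proposition~\ref{key}. Thus $\varphi_\chi$ is defined for every unitary character $\chi$ of $A$.

Let $\tau,\tau'\in\Cc_0^\infty(\Oc)$, $F\in\Sc(N)$ and $v\in\Vc$. The operator $\tau(z)\pi(F)$ is bounded on $\Xc$. By \eqref{modul},
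\begin{equation}\label{twist}
(\varphi_\chi\tau)(z)\pi(F)\,\pi(g)\,(\bar\varphi_\chi\tau')(z)v=\chi(g)\,\tau(z)\pi(F)\,\pi(g)\,\tau'(z)v\qquad(g\in G).
\end{equation}
Let $I_N$ consist of those $F'\in L^1(N)$ for which $\tau(z)\pi(F)\pi(F')\tau'(z)v=0$ for all $\tau,\tau',F,v$ as above. This is a closed $A$-invariant two-sided ideal of $L^1(N)$. It is proper, because $\tau_0(z)\ne0$.

The elements $f=\int_AF_a*\delta_a\,\de a$ of $I$ for which $a\mapsto F_a\in L^1(N)$ is continuous are dense in $I$. Integrating \eqref{twist} against such an $f$ gives
$$\int_A\chi(a)\,\tau(z)\pi(F)\pi(F_a)\pi(a)\tau'(z)v\,\de a=0\quad\text{for all }\chi.$$
So the integrand vanishes, and therefore $F_a\in I_N$ for every $a$. By (a), a unitary irreducible representation $\sigma_1$ of $N$ annihilates $I_N$, and so do its $A$-conjugates. Hence $\Ind_N^G\sigma_1$ annihilates $I$. So does every irreducible representation weakly contained in it.
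\end{proof}

\section{The Wiener property fails if a closed orbit is singular}

Let $\ell\in\gg^*$, and let $\ag_0$ now be the projection to $\ag$ of the stabilizer of $\ell|_\n$. By Lemma~\ref{split}, after moving $\ell$ in its orbit we may assume that $A_0$ fixes $\ell$. In Setting~\ref{pol}, $\pg$ is then the Vergne polarization of a flag through $\n$, so $P\ell=\ell+\pg^\perp$ \cite{LL94}. Put $\Pi=\Ind_P^G\chi_\ell$, and let $L=-\sum X_j^2$ for a basis $(X_j)$ of $\gg$.

\begin{lemma}\label{schatten}
One has $\Pi(A_0)\subseteq\Pi(N)''$. If the orbit of $\ell$ is closed, then $(1+\Pi(L))^{-1}$ belongs to a Schatten class.
\end{lemma}

\begin{proof}
The restriction of $\Pi$ to $A_0N$ is a direct integral over $A/A_0$ of representations whose restrictions to $N$ are irreducible and pairwise inequivalent. As $N$ is of type~I, the algebra $\Pi(N)''$ consists of all decomposable operators. This proves the first assertion.

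Suppose that the orbit is closed. If $\norm{\lambda_x}$ stays bounded, then $x(\ell+\pg^\perp)=xP\ell$ meets a fixed bounded set, so $x$ stays bounded modulo $P$. Thus the definable function $x\mapsto\norm{\lambda_x}$ is proper on $G/P$. On a standard cross-section, isomorphic to $A/A_0\times\RR^m$, it follows that $\langle x\rangle\le C(1+\norm{\lambda_x})^k$.

For $f\in\Cc_0^r(G)$, the operator $\Pi(f)$ has a continuous integral kernel. Its value at $(x,x)$ is the integral \eqref{expco} with $g=x$, up to a factor $O(\langle x\rangle^k)$. Integration by parts bounds it by $C\langle x\rangle^k(1+\norm{\lambda_x})^{-r}$, which is integrable over the cross-section for large $r$. Applying this to $f^**f$, we see that $\Pi(f)$ is a Hilbert--Schmidt operator. For large $n$, a parametrix gives $\delta_{\mathbf 1}=(1+L)^n*f_1+f_2$ with $f_1,f_2\in\Cc_0^r(G)$. Hence $(1+\Pi(L))^{-n}$ is a Hilbert--Schmidt operator.
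\end{proof}

The representations in the next theorem are among those studied in \cite{Po83,LMM03,HLM05}. What has to be proved is the assertion about their kernels.

\begin{theorem}\label{fails}
Let $G$ be a split solvable Lie group with a closed singular coadjoint orbit. For every $p\in[1,\infty)\setminus\{2\}$ there is an isometric representation $\pi_p$ of $G$ on an $L^p$-space of Hilbert space valued functions, such that no unitary irreducible representation of $G$ annihilates the kernel of $\pi_p$ in $L^1(G)$.
\end{theorem}

\begin{proof}
Take $\ell$ in this orbit, normalized as above. By \eqref{alive}, some $S\in\ag_0$ has a nonzero eigenvalue on $\n/\pg_0$. The subalgebras $\pg_0+\n_j$ increase by at most one dimension at a time. So for one of them, say $\n'$, the trace of $\ad S$ on $\n/\n'$ is nonzero. Put $P'=A_0N'$. The space $G/P'$ carries a relatively invariant measure, whose multiplier $\vartheta$ is a positive character of $G$ that is nontrivial on $A_0$.

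Let $\pi_p$ be the isometric representation on $L^p$-sections over $G/P'$ induced by the unitary representation $\Ind_P^{P'}\chi_\ell$. Then $\pi_2$ is equivalent to $\Pi$, and we identify the two. On bounded sections of compact support one has
$$\pi_p(g)=\ee^{\theta(g)}\Pi(g)=:\Pi_\theta(g),$$
where $\theta$ is a nonzero real multiple of $\log\vartheta$. Suppose that a unitary irreducible representation $\rho$ annihilates the kernel of $\pi_p$. Then
\begin{equation}\label{incl}
f,\ \ee^\theta f\in L^1(G)\text{ and }\Pi_\theta(f)=0\implies\rho(f)=0.
\end{equation}

The operator $\Pi_\theta(L)=-\sum(\Pi(X_j)+\theta(X_j))^2$ is a relatively compact perturbation of the self-adjoint operator $\Pi(L)$, whose resolvent is in a Schatten class. By Keldysh's theorem \cite[Th.~V.10.1]{GK69}, its root vectors span a dense subspace. By Weyl's inequality, its eigenvalues $\mu_j$, counted with algebraic multiplicity, satisfy $\sum(1+|\mu_j|)^{-k}<\infty$.

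Fix $\lambda_0$ in the spectrum of $\rho(L)$. There is an entire function $m_0$ of finite order with $m_0(\lambda_0)\ne0$ that vanishes at every $\mu_j\ne\lambda_0$ to its multiplicity. Put $m(\lambda)=m_0(\lambda)\exp(-\lambda^n)$, where the integer $n$ exceeds the order of $m_0$. The function $m(s^2)$ decays rapidly in every horizontal strip. Hence $m(\lambda)=\int\hat m(t)\cos(t\sqrt\lambda)\,\de t$, where $\hat m$ and its derivatives decay faster than any exponential.

By finite propagation speed \cite{CGT82}, the convolution kernel $K$ of $m(L)$ is integrable against every exponential of the Riemannian distance. Uniqueness for the wave equation shows that $\rho(K)=m(\rho(L))\ne0$. It also shows that $\Pi_\theta(K)$ acts as $m(\Pi_\theta(L))$ on each root space. So $\Pi_\theta(K)$ annihilates all root spaces, except possibly the one for $\lambda_0$, and therefore it has finite rank.

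Since $\rho$ is irreducible, there is a nonzero function of the form
$$\varphi(g)=(\rho(K)\rho(g)\rho(K)\xi\mid\xi').$$
By \eqref{incl}, the functional $f\mapsto\int f\varphi$ on $\Cc_0^\infty(G)$ factors through the finite-rank map $f\mapsto\Pi_\theta(K)\Pi_\theta(f)\Pi_\theta(K)$. Thus $\varphi=\ee^\theta\psi$, where $\psi$ is a finite sum of coefficients of $\Pi$.

Let $a\in A_0$. By Lemma~\ref{schatten} and Kaplansky's density theorem, there is a net $F_i\in L^1(N)$, of $C^*$-norm at most $1$, such that $\Pi(F_i)\to\Pi(a)$ weakly. For $x\in G$ we get
$$\int_N\varphi(xn)F_i(n)\,\de n\longrightarrow\ee^{\theta(x)}\psi(xa)=\ee^{-\theta(a)}\varphi(xa).$$
As $\varphi$ is a coefficient of the unitary representation $\rho$, the left side is bounded independently of $x$, $a$ and $i$. Hence $\sup|\varphi|\le C\ee^{\theta(a)}$ for all $a\in A_0$. But $\theta$ is nonzero on $A_0$, so $\varphi=0$, a contradiction.
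\end{proof}

For $1<p<\infty$ the space of $\pi_p$ is reflexive. Theorems \ref{holds} and \ref{fails} therefore prove the equivalence stated in the introduction.

\begin{corollary}\label{cor}
For split solvable Lie groups the following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item If $L^1(G)$ is symmetric, then $G$ has the Wiener property. The converse is true when $\dim A=1$.
\item A product $G_1\times G_2$ has the Wiener property if and only if both factors have it.
\end{enumerate}
\end{corollary}

\begin{proof}
By Remark~\ref{boidol} and \cite{Po83}, symmetry means that there are no singular orbits at all. If $\dim A=1$, a singular orbit contains an $A$-fixed point, so it is an $N$-orbit and is closed. This proves (i). For (ii), a product of two orbits is closed if and only if both are closed, and it is singular if and only if one of them is singular.
\end{proof}

\begin{example}
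Let $\dim A=2$, and let $\alpha,\gamma$ be a basis of $\ag^*$. Let $\n$ have the basis $X,Y,Z,W_1,\dots,W_n$, with the single nontrivial bracket $[X,Y]=Z$ and with the weights $\alpha,\gamma-\alpha,\gamma,\beta_1,\dots,\beta_n$. The singular orbits are those of the functionals $\ell$ with $\ell(Z)\ne0$ that vanish on $X$, on $Y$, and on every $W_j$ with $\beta_j\notin\RR\gamma$. In particular, $L^1(G)$ is never symmetric.

If $\ell(W_j)\ne0$ for some $\beta_j=-c\gamma$ with $c>0$, then $|\xi(Z)|^c|\xi(W_j)|$ is constant for $\xi$ in the orbit, and the orbit is closed. Otherwise a one-parameter subgroup of $A$ moves $\ell$ to a limit that vanishes on $Z$. So \emph{$G$ has the Wiener property if and only if no $\beta_j$ is a negative multiple of $\gamma$}. For $n=2$ and $\beta_{1,2}=-\gamma\pm\alpha$ we obtain a unimodular group of dimension $7$ that has the Wiener property, although its group algebra is not symmetric.
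\end{example}

\begin{remark}
Condition (iii) of the introduction makes sense for every exponential Lie group, and we do not know whether it characterizes the Wiener property in that generality. Our argument needs the splitting of stabilizers in Lemma~\ref{split} and the polynomial rate in Proposition~\ref{degen}. Both rely on the diagonalizable action of $A$.
\end{remark}

\end{document}
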